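\documentclass{article}
\usepackage{amsthm, amsmath, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\ch}{ch}
\newcommand{\cP}{\mathcal P}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Exact planar Tur\'an numbers of the $7$-cycle and of $\Theta_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\ex_{\cP}(n,H)$ be the largest size of an $H$-free planar graph on $n$ vertices. Shi, Walsh, and Yu, and independently Gy\H ori, Li, and Zhou, showed that $\ex_{\cP}(n,C_7)\le \frac{18n-48}{7}$ for large $n$, a bound that is attained infinitely often. We determine $\ex_{\cP}(n,C_7)$ for every $n$. For $n\ge 43$ it equals $\lfloor\frac{18n-48}{7}\rfloor$, except that it is smaller by one when $n\equiv 0,5\pmod{14}$. We also determine, for every $n$, the planar Tur\'an number of the family $\Theta_7$ of $7$-cycles with a chord, for which no sharp bound was known. It equals $\lfloor\frac{107n-294}{41}\rfloor$ for all $n\ge 35$.
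\end{abstract}

\section{Introduction} \label{sec:intro}

Extremal graph theory has asked, since the work of Tur\'an \cite{Turan}, how many edges a graph can have if it avoids a given subgraph. Dowden \cite{Dowden} posed this question for planar graphs. For a graph or family of graphs $H$, the \emph{planar Tur\'an number} $\ex_{\cP}(n,H)$ is the largest number of edges of a planar graph on $n$ vertices that is \emph{$H$-free}, meaning that it has no subgraph isomorphic to $H$ (or to a member of $H$).

Much of the work on this function concerns the cycle $C_\ell$ of length $\ell$. Upper bounds that are attained for infinitely many $n$ were found by Dowden \cite{Dowden} for $\ell\in\{4,5\}$, and by Ghosh, Gy\H ori, Martin, Paulos, and Xiao \cite{C6} for $\ell=6$. The latter authors proposed a bound for all $\ell\ge 7$, which turned out to fail for $\ell\ge 11$ \cite{CLLS,LanSong}. See \cite{GVZ,Dense} for long cycles and \cite{BLNZ} for an upper bound when $\ell=8$. For $\ell=7$ the proposed bound is correct. Shi, Walsh, and Yu \cite{SWY} proved that
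\begin{equation} \label{eq:old}
\ex_{\cP}(n,C_7)\le \frac{18n-48}{7}\qquad\text{for all } n\ge 39,
\end{equation}
and Gy\H ori, Li, and Zhou \cite{GLZ} independently proved the same inequality for $n\ge 60$. Both papers give infinitely many graphs attaining \eqref{eq:old}, all with $n\equiv 12\pmod{14}$. We find the exact value for every $n$. (For $3\le n\le 6$ it is of course $3n-6$.)

\begin{theorem} \label{main}
For every integer $n\ge 7$,
$$\ex_{\cP}(n,C_7)=\begin{cases}
24 & \text{if } n=11,\\[2pt]
\lfloor \frac{5n}{2}\rfloor-4 & \text{if } n\le 42 \text{ and } n\ne 11,\\[2pt]
\lfloor \frac{18n-48}{7}\rfloor-1 & \text{if } n\ge 43 \text{ and } n\equiv 0,5 \pmod{14},\\[2pt]
\lfloor \frac{18n-48}{7}\rfloor & \text{otherwise.}
\end{cases}$$
\end{theorem}

Our proof also applies when chordless $7$-cycles are allowed. Let $\Theta_\ell$ be the family of graphs consisting of $C_\ell$ and one chord, and let $\theta_\ell$ be the member that contains a triangle. Sharp bounds are due to Lan, Shi, and Song \cite{LSS} for $\Theta_4$ and $\Theta_5$, and to Ghosh, Gy\H ori, Paulos, Xiao, and Zamora \cite{Theta6} for $\Theta_6$. The case of $\Theta_7$ was raised in \cite{SWY}. The general upper bound for $\theta_\ell$ in \cite{Dense} is about $2.989n$ when $\ell=7$. We solve this problem for every $n$ as well.

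\begin{theorem} \label{main theta}
For every integer $n\ge 7$,
$$\ex_{\cP}(n,\Theta_7)=\ex_{\cP}(n,\theta_7)=\begin{cases}
24 & \text{if } n=11,\\[2pt]
\lfloor \frac{5n}{2}\rfloor-4 & \text{if } n\le 34 \text{ and } n\ne 11,\\[2pt]
\lfloor \frac{107n-294}{41}\rfloor & \text{if } n\ge 35.
\end{cases}$$
\end{theorem}

The lower bounds combine two known constructions. The first is the \emph{book}, a union of at least two copies of $K_4$ that share one edge and are otherwise disjoint. The ends of this edge form the \emph{spine}, and the other two vertices of each $K_4$ form a \emph{page}. A book was used in \cite{SWY} to show that \eqref{eq:old} fails for $n=38$.

The second comes from \cite{C6,CLLS}. Take a plane graph $\Gamma$ with all degrees $2$ or $3$, and place a $6$-vertex triangulation at each vertex. For each edge of $\Gamma$, identify an outer vertex of the triangulation at one end with an outer vertex of the triangulation at the other, using no vertex twice. We call the result \emph{standard} if $\Gamma$ is connected, has girth $8$, and has only faces of length $8$. We show that for $n>40$ nothing else attains \eqref{eq:old}.

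\begin{theorem} \label{equality}
A $C_7$-free planar graph on $n>40$ vertices has $\frac{18n-48}{7}$ edges if and only if it is standard.
\end{theorem}

To reach the other values of $n$ we replace some adjacent pairs of triangulations by books. For $\Theta_7$ this even changes the leading coefficient: triangulations alone, with $\Gamma$ of girth $7$, give $\frac{60}{23}$, which is slightly less than $\frac{107}{41}$.

For the upper bounds we distribute Euler's formula over triangular-blocks, a method introduced in \cite{C6} and used in \cite{SWY,GLZ}. From these papers we also take the removal of low-degree vertices and the shortening of long faces along cherries. The main new step is an induction on two parameters that controls separating triangles. It makes every triangular-block a disc, leaves few cases to check, and covers small $n$. We do not assume \eqref{eq:old}.

Graphs are simple, and $|G|$ and $e(G)$ are the numbers of vertices and edges of $G$. For a subgraph $B$, a \emph{$B$-path} is a path of positive length whose ends are in $B$ and whose edges and internal vertices are not. Plane graphs are drawn on the sphere, so each cycle bounds two closed discs, its \emph{sides}. A side is \emph{triangulated} if all faces in it are triangles. In a $2$-connected plane graph we identify a face with its boundary cycle, and call it a \emph{$k$-face} if that cycle has length $k$. A \emph{short chord} of a path or cycle is an edge joining two vertices at distance two along it. A path with a short chord is \emph{shortenable}. Thus a $7$-cycle containing a shortenable path yields a $\theta_7$.

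\section{Proof Strategy} \label{sec:strategy}

We prove both upper bounds at once. Fix $H\in\{C_7,\theta_7\}$, and note that in either case $H$-free graphs are $\theta_7$-free. We write $\pr{x}{y}$ for the number that equals $x$ if $H=C_7$ and $y$ if $H=\theta_7$. Put
$$\alpha=\pr{18}{107},\qquad \beta=\pr{7}{41},\qquad \gamma=\pr{24}{147},$$
and define
$$\sigma(G)=\alpha|G|-\beta e(G)-2\gamma,\qquad \tau(G)=5|G|-2e(G)-8.$$
The bounds we want for large and for small graphs are essentially $\sigma\ge 0$ and $\tau\ge 0$, respectively. The two parameters are related by
\begin{equation} \label{eq:relation}
\sigma(G)=\pr{\tfrac72}{\tfrac{41}2}\,\tau(G)+\pr{\tfrac12}{\tfrac92}\,|G|-\pr{20}{130}.
\end{equation}

\begin{definition}
An $H$-free plane graph is \emph{reduced} if it is $2$-connected, has at least seven vertices, has minimum degree at least $3$, has no two adjacent vertices of degree $3$, and each of its triangles has a triangulated side.
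\end{definition}

Sections \ref{sec:near}--\ref{sec:reduced} are devoted to the following statement.

\begin{theorem} \label{main reduced}
If $G$ is reduced, then $\sigma(G)\ge 0$. Moreover, the following hold when $H=C_7$.
\begin{enumerate}[$(i)$]
\item If $\sigma(G)\le 1$, then $|G|\equiv 12-5\sigma(G)\pmod{14}$.
\item If $\sigma(G)=0$, then $G$ is standard, and any two vertices on a common face are joined by a path of length $5$.
\end{enumerate}
\end{theorem}

In Section \ref{sec:general} we show that, with explicit exceptions, every $H$-free plane graph with $\tau\le 0$ and $\sigma\le 1$ is reduced. Section \ref{sec:constructions} contains the constructions, and Section \ref{sec:main} puts the pieces together.

\section{Near Triangulations} \label{sec:near}

We begin with paths in small dense graphs.

\begin{lemma} \label{lem:paths}
Let $K$ be a $5$-vertex triangulation, a $6$-vertex planar graph with at least $11$ edges, or a book. Let $x,y$ be distinct vertices of $K$, and if $K$ is a book assume that they do not form its spine. Then $K$ has shortenable $x$-$y$ paths of lengths $3$ and $4$. If $K$ is a $6$-vertex triangulation, then it also has one of length $5$.
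\end{lemma}
\begin{proof}
The $5$-vertex triangulation is $K_5$ minus an edge. It has $x$-$y$ paths of lengths $3$ and $4$, and all such paths are shortenable.

Let $Q$ consist of a path $abcd$ and two non-adjacent vertices $u,v$, each joined to $a,b,c,d$. Up to symmetry, the following table gives shortenable paths for all pairs of vertices of $Q$.
$$\begin{array}{c|ccccccc}
3& uabv & ucba & udcb & aucb & abuc & abud & bauc\\
4& uabcv & udcba & udvab & audcb & abudc & abucd & baudc\\
5& uabcdv & udvcba & ucdvab & audvcb & aubvdc & aubcvd & buavdc
\end{array}$$
This settles the two $6$-vertex triangulations, which are the octahedron $Q+ad$ and the graph $Q+uv$. Deleting any edge of the octahedron gives $Q$. Up to symmetry, it remains to consider books and the graphs obtained from $Q+uv$ by deleting $ub$, $ua$, $ab$, or $bc$.

Deleting $ub$ leaves a graph with a spanning wheel. If its hub is $h$ and its rim is $123451$, use $h321$, $h4321$; $15h2$, $15h32$; and $12h3$, $12h43$.

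Deleting $ua$ or $ab$ leaves a $5$-vertex triangulation $K'$ together with the vertex $a$, which is joined to the ends of an edge $rs$ of $K'$. We may assume that $x=a$. For length $4$, go to a neighbor of $a$ other than $y$ and continue with a path of length $3$ in $K'$. For length $3$, use $arsy$ or $asry$ if $y\notin\{r,s\}$. If $y=r$, say, use $astr$, where $rst$ is a triangle of $K'$.

Deleting $bc$ leaves a book. In any book with spine $uv$ and pages $ab,cd,\dots$, use $uvba$, $ucvba$; $auvb$, $aucvb$; and $abuc$, $abudc$.
\end{proof}

By a \emph{near triangulation} we mean a $2$-connected plane graph with a designated outer face in which all other faces, the \emph{inner} faces, are triangles. Any two inner faces are linked by a sequence of inner faces in which consecutive members share an edge.

\begin{lemma} \label{lem:outer edge}
In a near triangulation with at least five vertices, the ends of each outer edge $xy$ are joined by a shortenable path of length $4$.
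\end{lemma}
\begin{proof}
Let $xyz$ be the inner face on $xy$. By symmetry, assume that $xz$ lies on a second inner face $xzw$. Keep adding inner faces that share an edge with earlier ones until a fifth vertex $t$ appears. Then $t$ is adjacent to both ends of one of the edges $xw$, $wz$, $zy$, $wy$. Insert $t$ into the path $xwzy$ in the first three cases, and into $xzwy$ in the last.
\end{proof}

Three near triangulations need names. The \emph{diamond} is a $4$-cycle with a chord. The \emph{strip} has vertices $1,\dots,6$, with $i$ adjacent to $i'$ when $1\le|i-i'|\le 2$. Its outer cycle is $1246531$, and its \emph{tips} are $1$ and $6$. The paths $123465$ and $123564$ show the following.
\begin{equation} \label{eq:strip}
\parbox{0.8\textwidth}{In the strip, each tip is joined to each neighbor of the other tip by a shortenable path of length $5$.}
\end{equation}
Finally, $B_7$ consists of an outer cycle $axbycza$, the chords $ab,bc,ca$, and an interior vertex $w$ adjacent to $a,b,c$. The next lemma also follows from the classification of triangular-blocks in \cite{SWY}, but we give a direct argument.

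\begin{lemma} \label{lem:list}
A $\theta_7$-free near triangulation $B$ has at most six vertices or is $B_7$.
\end{lemma}
\begin{proof}
A near triangulation with a cycle of length at least $7$ contains $\theta_7$ \cite[Lemma 3.1]{Dense}. So all cycles of $B$ have length at most $6$.

As long as the inner face on some outer edge has an interior vertex, delete that edge. This ends with a spanning near triangulation $B'$ whose outer cycle $C$ has length at most $6$. We may assume that $B'$ has an interior vertex. The chords of $C$ divide the disc into regions; take a region $R$ with a vertex inside. For each edge on the boundary of $R$, the face in $R$ on that edge has its third vertex inside $R$. Hence the boundary of $R$ consists of chords only. It follows that $C=axbycza$ is a hexagon and $R$ is bounded by $abca$.

If each of $a,b,c$ has just one neighbor inside $R$, then $B'=B_7$. Otherwise, say $b$ has two. Then there is an $a$-$b$ path of length $3$ through the inside of $R$, and it forms a $7$-cycle with $bycza$. So $B'=B_7$. If any edge was deleted, the last one joined two of $x,y,z$, say $x$ and $y$. Then $xyczawbx$ is a $7$-cycle of $B$. Thus $B=B_7$.
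\end{proof}

\section{Triangular-Blocks} \label{sec:blocks}

Throughout Sections \ref{sec:blocks}--\ref{sec:reduced}, $G$ is a reduced graph. A \emph{patch} is a triangulated side of a cycle. We identify it with the near triangulation drawn in it, whose outer cycle is the given cycle. By Lemma \ref{lem:list}, and because $B_7$ has vertices of degree $2$, no patch is all of $G$.

\begin{lemma} \label{lem:patch}
Let $B$ be a maximal patch.
\begin{enumerate}[$(i)$]
\item If an edge not in $B$ has both ends in $B$, then $B$ is the strip and the edge joins its tips.
\item Every triangle of $G$ with an edge in $B$ is contained in $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a triangle $T$ is the union of a $B$-path $P$ and a path in $B$. Then $P$ divides the outer face of $B$ into two discs, which lie on different sides of $T$. One side of $T$ is triangulated, and adding the corresponding disc to $B$ gives a larger patch. So there is no such triangle.

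The ends of an edge as in $(i)$ are therefore outer vertices at distance at least $3$ in $B$. So $B$ is $B_7$ or one of the three triangulated hexagons. Among these graphs, the only pair at distance $3$ is the pair of tips of the strip. This proves $(i)$. By $(i)$, the part outside $B$ of a triangle violating $(ii)$ would be a single $B$-path, which we have excluded.
\end{proof}

By $(ii)$, distinct maximal patches are edge-disjoint. An edge is \emph{trivial} if it lies in no triangle, or equivalently in no patch. The \emph{triangular-blocks} of $G$ are its maximal patches and its trivial edges. (For reduced graphs this agrees with the definition in \cite{C6,SWY}.) They partition $E(G)$.

Let $m(v)$ be the number of triangular-blocks containing a vertex $v$, and call $v$ a \emph{junction vertex} if $m(v)\ge 2$. The edges of each triangular-block are consecutive around $v$, so a junction vertex lies on exactly $m(v)$ non-triangular faces. As $G$ has minimum degree at least $3$, a vertex on two trivial edges has $m(v)\ge 3$.

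Let $j(B)$ be the number of junction vertices in a triangular-block $B$. Lemmas \ref{lem:list} and \ref{lem:patch}$(i)$ show that $V(B)\ne V(G)$, so $j(B)\ge 2$. If $B$ is nontrivial, let $p(B)$ be the length of its outer cycle, and call $(|B|,p(B))$ its \emph{type}. The junction vertices cut the outer cycle into paths, the \emph{segments} of $B$. Each segment lies on a non-triangular face, which continues at both ends of the segment along edges not in $B$. When $p(B)=3$, a segment of length $2$ is a \emph{cherry}.

Let $\kappa=\frac{\gamma-\alpha}{2}=\pr{3}{20}$. We give each triangular-block $B$, junction vertex $v$, and non-triangular face $F$ the charge
\begin{align*}
\ch(B)&=\alpha|B|-\beta e(B)-\gamma+\kappa j(B),\\
\ch(v)&=\kappa(m(v)-2),\\
\ch(F)&=-\gamma.
\end{align*}

\begin{lemma} \label{lem:total}
The total charge is $\sigma(G)$.
\end{lemma}
\begin{proof}
Suppose that there are $N$ triangular-blocks and $f$ non-triangular faces, and let $M=\sum_v(m(v)-1)$. Then $\sum_B|B|=|G|+M$, and $G$ has $\sum_B(e(B)-|B|+1)$ triangular faces. So Euler's formula reads
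\begin{equation} \label{eq:euler}
N+f-M=2.
\end{equation}
The terms involving $\kappa$ add up to $2\kappa M=(\gamma-\alpha)M$. Hence the total charge is $\alpha|G|-\beta e(G)-\gamma(N+f-M)=\sigma(G)$.
\end{proof}

A trivial triangular-block has charge $\pr{11}{66}$. A nontrivial one has $3|B|-3-p(B)$ edges, which gives the charges in Table \ref{table:charges}. The entries $3$ in its second column come from the degree conditions on $G$. We write $\rho(B)=\ch(B)/p(B)$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
type & $j(B)\ge$ & $\ch(B)-\kappa j(B)$ & $\rho(B)\ge$\\ \hline
$(3,3)$ & $3$ & $\pr{9}{51}$ & $\pr{6}{37}$\\
$(4,3)$ & $3$ & $\pr{6}{35}$ & $\pr{5}{\frac{95}3}$\\
$(5,3)$ & $2$ & $\pr{3}{19}$ & not used\\
$(6,3)$ & $2$ & $\pr{0}{3}$ & not used\\
$(4,4)$ & $3$ & $\pr{13}{76}$ & $\pr{\frac{11}2}{34}$\\
$(5,4)$ & $2$ & $\pr{10}{60}$ & $\pr{4}{25}$\\
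$(6,4)$ & $2$ & $\pr{7}{44}$ & $\pr{\frac{13}4}{21}$\\
$(5,5)$ & $2$ & $\pr{17}{101}$ & $\pr{\frac{23}5}{\frac{141}5}$\\
$(6,5)$ & $2$ & $\pr{14}{85}$ & $\pr{4}{25}$\\
$(6,6)$ & $2$ & $\pr{21}{126}$ & $\pr{\frac92}{\frac{83}3}$\\
$(7,6)$ & $3$ & $\pr{18}{110}$ & $\pr{\frac92}{\frac{85}3}$
\end{tabular}
\caption{The nontrivial triangular-blocks.}
\label{table:charges}
\end{table}

\section{Short Faces} \label{sec:short}

We next describe the faces of length $4$, $5$, and $6$. A nontrivial edge of a non-triangular face has a triangular face on its other side. The third vertex of that triangle is the \emph{apex} of the edge. If two consecutive edges of a face have the same apex, then their common end has degree $3$.

\begin{lemma} \label{lem:chord}
A face $F$ of length $4$, $5$, or $6$ has no short chord.
\end{lemma}
\begin{proof}
Suppose that $a,b,c$ are consecutive on $F$ and $ac\in E(G)$. The triangulated side $D$ of $abca$ is the one not containing $F$, so it contains every edge at $b$. The degree conditions give $|D|\ge 5$, and Lemma \ref{lem:list} gives $|D|\le 6$. By Lemma \ref{lem:paths}, $D$ has shortenable $a$-$c$ paths of lengths $3$ and $4$. If $|F|\ge 5$, one of them forms a $\theta_7$ with $F-b$. If $F=abcda$, then the same argument gives an $a$-$c$ path of length $3$ in the triangulated side of $acda$, and we again get a $\theta_7$.
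\end{proof}

We will freely use the following consequences. Faces of length $4$ and $5$ are induced cycles. On a face of length $4$, $5$, or $6$, the apex of an edge does not lie on the face. Hence, to avoid a $\theta_7$, the edges of a $4$-face have at most two distinct apexes, those of a $5$-face have at most one, and all edges of a $6$-face are trivial.

Also, if a $4$-face shares an edge with another face of length $4$ or $5$, then the two have no third common vertex. Otherwise, being induced, they would share two consecutive edges, giving a vertex of degree $2$. In particular, when $H=C_7$ no edge lies on both a $4$-face and a $5$-face.

\begin{lemma} \label{lem:5-face}
The nontrivial edges of a $5$-face $F$, if there are any, form a single segment of a triangular-block $B$. Either it has length $1$ and $B$ is a triangle, or it has length $2$ and $B$ is a diamond.
\end{lemma}
\begin{proof}
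These edges have a common apex $z$. An edge lying between two of them is in a triangle with $z$, so they are consecutive on $F$. There are at most two, since no two vertices of degree $3$ are adjacent.

Let $a$ be an end of the path they form, and suppose that $az$ lies on a second triangular face $azy$. Then $y\notin V(F)$, since $F$ is induced and its other edge at $a$ is trivial. Inserting $z$ and then $y$ into $F$ gives a $\theta_7$. So $B$ has no inner faces other than those on the edges of $F$.
\end{proof}

\begin{lemma} \label{lem:segments}
Let $S$ be a segment of a triangular-block $B$ that lies on a $4$-face $F$.
\begin{enumerate}[$(i)$]
\item If $S$ has length $1$, then $|B|\le 4$.
\item If $S$ has length $2$, then $B$ has no shortenable path of length $5$ between the ends of $S$. Moreover, $p(B)\ge 4$ and $B$ is not of type $(6,4)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F=abcda$. Suppose that $S=ab$ and $|B|\ge 5$. If $c,d\notin V(B)$, then Lemma \ref{lem:outer edge} gives a $\theta_7$. So assume that $c\in V(B)$. By Lemma \ref{lem:patch}$(i)$, $B$ is the strip with tips $b,c$, and $d\notin V(B)$. Now \eqref{eq:strip} gives an $a$-$c$ path that forms a $\theta_7$ with $cda$. This proves $(i)$.

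Suppose that $S=abc$. Neither $cd$ nor $da$ is in $B$, so $d\notin V(B)$ by Lemma \ref{lem:patch}$(i)$. This gives the first assertion of $(ii)$. Since $ac\notin E(G)$, we have $p(B)\ge 4$. If $B$ had type $(6,4)$, then Lemma \ref{lem:paths} applied to the triangulation $B+ac$ would contradict the first assertion.
\end{proof}

\begin{lemma} \label{lem:adjacent}
Suppose that a trivial edge $bc$ lies on two $4$-faces $F$ and $F'$. Then $F$ has at most one nontrivial edge, and such an edge meets $bc$ in a vertex of degree $3$.
\end{lemma}
\begin{proof}
Write $F=abcda$ and $F'=bcxyb$. Since $abyxcda$ is a $6$-cycle, the apex of any nontrivial edge of $F$ is $x$ or $y$. As $F'$ is induced, if $ab$ is nontrivial then its apex is $y$, and so $b$ has degree $3$. Likewise, if $cd$ is nontrivial then $c$ has degree $3$. These cannot both happen.

Suppose that $da$ is nontrivial, with apex $y$, say. Then $ab$ lies in the triangle $abya$, so it is nontrivial and also has apex $y$. Thus $a$ and $b$ both have degree $3$, a contradiction.
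\end{proof}

\begin{lemma} \label{lem:three}
Let $F$ be a $4$-face with at least three nontrivial edges. Then $F$ consists of
\begin{enumerate}[$(i)$]
\item a segment of length $3$ and a trivial edge, or
\item two segments of length $2$, or
\item a segment of length $2$, a segment of length $1$, and a trivial edge.
\end{enumerate}
The segment of length $3$ belongs to a strip, and each segment of length $2$ belongs to a diamond. No other edge of this strip or diamond lies on a face of length $4$ or $5$.
\end{lemma}
\begin{proof}
No triangular-block contains all edges of $F$, as it would then be all of $G$. By Lemma \ref{lem:patch}$(ii)$, opposite edges of $F$ therefore cannot have the same apex. So we can write $F=abcda$, where $ab$ and $bc$ have apex $z$, the edge $cd$ has apex $z'\ne z$, and $da$ is trivial or has apex $z'$. Note that $b$ has degree $3$. Let $B$ be the triangular-block containing $ab$ and $bc$.

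\medskip
{\it Case} 1. $cd\in E(B)$.

Then $da$ is trivial, since otherwise it too would be in $B$. By Lemma \ref{lem:patch}$(i)$, $B$ is the strip with tips $a,d$, and $(i)$ holds. No edge of $B$ is on a $5$-face, by Lemma \ref{lem:5-face}. The other half of the outer cycle of $B$ contains no segment of length $1$ or $2$ on a $4$-face, by Lemma \ref{lem:segments} and \eqref{eq:strip}. If it were a segment of length $3$ on a $4$-face, then $G=B+ad$ would have only six vertices.

\medskip
{\it Case} 2. $cd\notin E(B)$.

By Lemma \ref{lem:patch}$(ii)$, $z$ is adjacent to neither $d$ nor $z'$. Suppose that $az$ or $cz$ lies on a second triangular face, with third vertex $y$. Then $y\notin V(F)\cup\{z'\}$, and $ayzbcz'da$ or $abzycz'da$ is a $7$-cycle with short chord $cd$. Hence $B$ is the diamond on $\{a,b,c,z\}$. Its junction vertices are $a,c,z$, so $az$ and $cz$ are segments. They lie on no $5$-face, by Lemma \ref{lem:5-face}.

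Suppose that $az$ lies on a $4$-face $azsta$. Then $s,t\notin V(B)$ by Lemma \ref{lem:patch}$(i)$, and $s\ne d$. Also $t\ne d$, since otherwise both $a$ and $b$ would have degree $3$. So $adcbzsta$ is a $7$-cycle with short chord $cz$, a contradiction. The same argument applies to $cz$.

If $da$ is trivial, then $(iii)$ holds. Otherwise $(ii)$ holds, and the argument of this case also applies to $cda$.
\end{proof}

\section{The Reduced Case} \label{sec:reduced}

Let $\lambda=\pr{3}{21}$ and $\mu=\pr{4}{23}$. We move charge by the following rules, in order.
\begin{enumerate}[(R1)]
\item Each vertex $v$ with $m(v)\ge 3$ sends $\kappa/3$ to each incident non-triangular face.
\item Each triangular-block sends $\lambda$ across each of its edges to each face of length at least $6$ on that edge, except that the two edges of a cherry carry $\lambda$ in total.
\item Each trivial triangular-block sends $\mu$ to each incident $5$-face. It divides what remains equally among its incident $4$-faces, if there are any.
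\item Each nontrivial triangular-block divides what remains equally among its edges on faces of length $4$ or $5$, if there are any, and sends each share to the face on that edge.
\end{enumerate}

Vertices and trivial triangular-blocks clearly end with non-negative charge. A triangular-block $B$ of type $(5,3)$ or $(6,3)$ has no edge on a face of length $4$ or $5$, by Lemmas \ref{lem:5-face} and \ref{lem:segments}. It ends with $\ch(B)-\lambda j(B)\ge 0$, as $j(B)\le 3$. Every other nontrivial triangular-block has $\rho(B)\ge\lambda$. So it ends with non-negative charge, and it sends at least $\rho(B)$ across each of its edges on a face of length $4$ or $5$. It remains to examine the faces.

\begin{lemma} \label{lem:big faces}
Every face $F$ of length at least $5$ receives at least $\gamma$. If $|F|\ge 7$, it receives at least $\gamma$ by {\rm(R2)} alone.
\end{lemma}
\begin{proof}
Let $|F|\ge 7$. Replace the cherries on $F$, one at a time, by the edges joining their ends. Each step shortens the cycle by one, using a short chord. As $G$ is $H$-free, the final cycle has length at least $\pr{8}{7}$. So (R2) gives $F$ at least $\pr{8}{7}\lambda=\gamma$.

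A $6$-face has only trivial edges, and receives $6\lambda+2\kappa=\pr{24}{166}$. By Lemma \ref{lem:5-face}, a $5$-face has zero, one, or two nontrivial edges, and receives at least
$$5\mu+\tfrac53\kappa,\qquad 4\mu+\kappa+\pr{6}{37},\qquad\text{or}\qquad 3\mu+\tfrac23\kappa+\pr{11}{68},$$
respectively. Each of these is at least $\pr{25}{148}$.
\end{proof}

\begin{lemma} \label{lem:4-faces}
Every $4$-face $F$ receives at least $\gamma+2=\pr{26}{149}$.
\end{lemma}
\begin{proof}
Call a trivial edge of $F$ \emph{shared} if its other face is also a $4$-face. A shared edge sends $\pr{\frac{11}2}{33}$ to $F$. Any other trivial edge of $F$ sends at least $\pr{8}{43}$; here we use that it lies on no $5$-face when $H=C_7$. A segment of length $1$ carries at least $\pr{5}{\frac{95}3}$, by Lemma \ref{lem:segments}$(i)$. Let $k$ be the number of nontrivial edges of $F$. By Lemma \ref{lem:adjacent}, $F$ has no shared edge if $k\ge 2$. It has at most one if $k=1$, since the ends of the nontrivial edge do not both have degree $3$.

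\medskip
{\it Case} 1. $k\le 1$.

If $k=0$, then $F$ receives at least $4\pr{\frac{11}2}{33}+\frac43\kappa\ge\pr{26}{158}$. If $k=1$, it receives at least $\pr{5}{\frac{95}3}+\pr{\frac{11}2}{33}+2\pr{8}{43}\ge\pr{26}{150}$.

\medskip
{\it Case} 2. $k=2$.

The trivial edges send at least $\pr{16}{86}$, so it suffices to find a further $\pr{10}{\frac{190}3}$. Two segments of length $1$ provide this. So let $F=abcda$, where $abc$ is a segment of $B$. Then $m(d)\ge 3$. By Lemma \ref{lem:segments}$(ii)$, $p(B)\ge 4$ and $B$ is not of type $(6,4)$.

If $j(B)\ge 3$, the third column of Table \ref{table:charges} gives $\rho(B)\ge\pr{\frac92}{\frac{85}3}$. So $B$ and $d$ send at least $2\rho(B)+\frac13\kappa\ge\pr{10}{\frac{190}3}$.

If $j(B)=2$, then $m(a)\ge 3$ or $m(c)\ge 3$. Otherwise $ad$ and $cd$ would be the only edges leaving $V(B)$, and $d$ would be a cut vertex. So $B$ and the vertices of $F$ send at least $2\pr{4}{25}+\frac23\kappa=\pr{10}{\frac{190}3}$.

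\medskip
{\it Case} 3. $k\ge 3$.

Apply Lemma \ref{lem:three}. In outcome $(i)$ the strip $B$ sends $\ch(B)-3\lambda=\pr{18}{103}+\kappa(j(B)-2)$ to $F$. If $j(B)=2$, then one of the tips has $m\ge 3$, because $|G|\ge 7$. In either event $F$ receives at least $\pr{18}{103}+\frac13\kappa+\pr{8}{43}\ge\pr{27}{152}$.

In the other outcomes each segment of length $2$ carries $\pr{22}{136}-2\lambda=\pr{16}{94}$. So $F$ receives at least $\pr{32}{188}$ in outcome $(ii)$, and at least $\pr{29}{168}$ in outcome $(iii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main reduced}]
All final charges are non-negative, so $\sigma(G)\ge 0$ by Lemma \ref{lem:total}.

Now let $H=C_7$ and $\sigma(G)\le 1$. There is no $4$-face, by Lemma \ref{lem:4-faces}. Then there is no trivial edge, as it would keep at least $11-2\cdot 4=3$. Hence there are no faces of length $5$ or $6$ either.

By Table \ref{table:charges}, each triangular-block $B$ keeps at least $3$, with two exceptions: type $(6,3)$ keeps $0$, and type $(6,4)$ with $j(B)=2$ keeps $1$. So only these occur. Let $y$ be the number of the latter. A vertex with $m(v)\ge 3$ would send out at least $3$, and by Lemma \ref{lem:big faces} the faces would keep all of it. So $m(v)=2$ for every junction vertex. Each non-triangular face now receives a multiple of $3$, and hence exactly $24$. Therefore $\sigma(G)=y$.

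In the notation of Lemma \ref{lem:total}, there are $M$ junction vertices, so $\sum_B j(B)=2M$. Counting the charge moved by (R2) gives $8f=2M+2y$. With \eqref{eq:euler} this yields
$$|G|=6N-M=12+5M-6f=14f+12-5y,$$
which proves $(i)$.

For $(ii)$, let $y=0$. Then every triangular-block is a $6$-vertex triangulation, and every non-triangular face has exactly eight segments. Form a connected plane graph $\Gamma$ with a vertex in each triangular-block and an edge through each junction vertex. It has no parallel edges, since triangular-blocks are edge-disjoint. Its degrees are $2$ or $3$ and its faces have length $8$. A cycle of length $r\le 7$ in $\Gamma$ gives a cycle of length $r$ in $G$ through the corresponding junction vertices. Replacing one of its edges by a path of length $8-r$ in the same triangular-block gives a $C_7$. So $\Gamma$ has girth $8$, and $G$ is standard.

Finally, let $u,v$ lie on a common face. If they are in a common triangular-block, use Lemma \ref{lem:paths}. Otherwise the face is non-triangular. Shortening all its cherries except those with middle vertex $u$ or $v$ gives a cycle of length at most $10$ through $u$ and $v$. So there is a $u$-$v$ path $P$ of length at most $5$; take a longest such path.

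Suppose that $|P|\le 5$. The path has edges in two different triangular-blocks, and each of these two edges lies in two triangles of its triangular-block. The four triangles have ten edges in all, so by planarity one of them has a vertex outside $P$. Inserting this vertex lengthens $P$ by one, a contradiction. So $P$ has length $5$.
\end{proof}

\section{The General Case} \label{sec:general}

In this section \emph{block} has its usual meaning, a maximal connected subgraph with no cut vertex. A planar graph is \emph{basic} if each of its blocks is a book or has at most six vertices.

\begin{lemma} \label{lem:basic}
Every basic graph $G$ has $\tau(G)\ge -3$. If $|G|\ge 5$ and $\tau(G)\le 0$, then $G$ is one of the graphs in Lemma \ref{lem:paths}, or $G$ is connected and has two or three blocks, each a triangulation on five or six vertices. If $|G|\ge 6$ and $\tau(G)<0$, then $G$ is a $6$-vertex triangulation or consists of two of them sharing a vertex.
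\end{lemma}
\begin{proof}
For a connected graph, $\tau+3$ is additive over blocks. It equals $0$ for $K_1$, $1$ for a $6$-vertex triangulation, and $2$ for a $5$-vertex triangulation. It equals $3$ for $K_2$, $K_4$, books, and graphs with six vertices and eleven edges. It is at least $4$ for every other block of a basic graph. Since $\tau+8$ is additive over components, a disconnected basic graph has $\tau\ge 2$. All assertions follow.
\end{proof}

\begin{theorem} \label{thm:reduction}
Let $G$ be an $H$-free plane graph that is not basic. If $\tau(G)\le 0$ and $\sigma(G)\le 1$, then $G$ is reduced.
\end{theorem}
\begin{proof}
We use induction on $|G|$, noting that $|G|\ge 7$. By the induction hypothesis and Theorem \ref{main reduced}, every smaller non-basic $H$-free plane graph with $\tau\le 0$ has $\sigma\ge 0$.

\begin{claim} \label{claim:smaller}
Let $G'$ be a non-basic $H$-free plane graph with $|G'|<|G|$ and $\tau(G')\le\tau(G)$. Then $H=C_7$, $|G'|=|G|-2$, $e(G')=e(G)-5$, and any two vertices on a common face of $G'$ are joined by a path of length $5$ in $G'$.
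\end{claim}
\begin{proof}
We have $\sigma(G')\ge 0$, so the integer $\sigma(G)-\sigma(G')$ is at most $1$. By \eqref{eq:relation} this forces $H=C_7$, $\tau(G')=\tau(G)$, $|G'|=|G|-2$, and $\sigma(G')=0$. By induction $G'$ is reduced, and Theorem \ref{main reduced}$(ii)$ applies.
\end{proof}

\begin{claim}
$G$ is $2$-connected.
\end{claim}
\begin{proof}
Otherwise $G=G_1\cup G_2$, where $G_1,G_2$ have fewer vertices than $G$, they share at most one vertex, and $G_1$ is not basic. If $\tau(G_1)\le\tau(G)$, then by Claim \ref{claim:smaller} the graph $G_2$ has five edges on at most three vertices, which is absurd. So
$$\tau(G_1)>\tau(G)\ge\tau(G_1)+\tau(G_2)+3.$$
Thus $\tau(G_2)<-3$, and $G_2$ is not basic. By symmetry $\tau(G_1)<-3$. Hence $\sigma(G_1),\sigma(G_2)\ge 0$, and $\sigma(G)\ge 2\gamma-\alpha>1$, a contradiction.
\end{proof}

\begin{claim} \label{claim:degrees}
$G$ has minimum degree at least $3$, and no two adjacent vertices of degree $3$.
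\end{claim}
\begin{proof}
Otherwise let $S$ consist of a vertex of degree $2$ or of two adjacent vertices of degree $3$, and let $G'=G-S$. Then $\tau(G')$ equals $\tau(G)-1$ or $\tau(G)$, respectively. Each vertex of $S$ has two neighbors in $G'$, and they lie on a common face of $G'$. If $G'$ is not basic, then by Claim \ref{claim:smaller} we have $H=C_7$ and $G$ contains a $C_7$. So $G'$ is basic, and Lemma \ref{lem:basic} applies.

Suppose that $G'$ has two or three blocks. As $G$ is $2$-connected, there is a $G'$-path of length $2$ or $3$ whose ends are in no common block of $G'$. Complete it to a cycle through two or three blocks. The two vertices at which this cycle enters and leaves a block are adjacent, since the block is a triangulation and $G$ is planar. So the cycle can use a single edge in each of these blocks but one. In the remaining block it can use a shortenable path of length $2$, $3$, or $4$. One of these choices gives a $\theta_7$.

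So $G'$ is one of the graphs in Lemma \ref{lem:paths}. If $|S|=1$, then $|G'|\ge 6$ and $\tau(G')<0$. Thus $G'$ is a $6$-vertex triangulation, and Lemma \ref{lem:paths} gives a $\theta_7$. So $S=\{x,y\}$. If $r\ne s$ are neighbors in $G'$ of $x$ and $y$, respectively, then $G'$ has no shortenable $r$-$s$ path of length $4$. By Lemma \ref{lem:paths}, $G'$ is a book with spine $\{r,s\}$. Every neighbor of $x$ or $y$ in $G'$ occurs in such a pair, so $G$ is a book, a contradiction.
\end{proof}

It remains to rule out a triangle $T$ with no triangulated side. Let $G_1$ and $G_2$ be the subgraphs drawn in its two sides. Both are $2$-connected, and neither is a triangulation. By Claim \ref{claim:degrees}, each has at least three vertices outside $T$. We have
$$\tau(G_1)+\tau(G_2)=\tau(G)+1,\qquad \sigma(G)=\sigma(G_1)+\sigma(G_2)+\pr{15}{96}.$$

We first show that some $G_i$ is basic with $\tau(G_i)\le 0$. Suppose not. We may assume that $\tau(G_1)\le 0$, so $G_1$ is not basic. Since $|G_1|\le|G|-3$, Claim \ref{claim:smaller} gives $\tau(G_1)>\tau(G)$, and hence $\tau(G_2)\le 0$. So $G_2$ is not basic either. Then $\sigma(G_1),\sigma(G_2)\ge 0$ and $\sigma(G)\ge 15$, a contradiction.

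So assume that $G_1$ is basic and $\tau(G_1)\le 0$. It is not a book, because a page disjoint from $T$ would contradict Claim \ref{claim:degrees}. Hence $G_1$ has six vertices and eleven edges. By Lemma \ref{lem:paths}, any two vertices of $T$ are joined in $G_1$ by shortenable paths of lengths $2$, $3$, and $4$. Therefore $G_2$ has no $T$-path of length $3$, $4$, or $5$.

Obtain $G'$ from $G_2$ by placing a new vertex $w$ in the vacated side of $T$ and joining it to all of $T$. Then $|G'|=|G|-2$ and $\tau(G')=\tau(G)$. A path of length $5$ in $G'$ between two vertices of $T$ would contain a $T$-path of length $3$, $4$, or $5$, which cannot use $w$. So there is no such path. In particular $w$ is on no $7$-cycle, and $G'$ is $H$-free.

Also, $G'$ is $2$-connected and has at least seven vertices. It is not a book, since a page disjoint from $V(T)\cup\{w\}$ would contradict Claim \ref{claim:degrees}. So $G'$ is not basic. But now Claim \ref{claim:smaller} gives a path of length $5$ between two vertices of $T$, a contradiction.
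\end{proof}

\section{Constructions} \label{sec:constructions}

A \emph{frame} is a connected plane graph with all degrees $2$ or $3$. An edge of a frame is \emph{free} if both its ends have degree $2$.

\begin{lemma} \label{lem:substitution}
Let $\Gamma$ be a frame with a matching of $y$ free edges and with at least $w$ vertices of degree $3$. Let $z\ge 0$, with $z=0$ if $y=0$. Then there is a planar graph $G$ with
$$|G|=6|\Gamma|-e(\Gamma)-5y+2z-w,\qquad e(G)=12|\Gamma|-13y+5z-3w$$
that is $C_7$-free if $\Gamma$ has girth $8$, and $\Theta_7$-free if $\Gamma$ has girth $7$.
\end{lemma}
\begin{proof}
Replace each edge of the matching, together with its ends, by a book. One of these books has $2+z$ pages and the others have two. The outer cycle of each book contains two vertices from different pages; these are its \emph{terminals}. Replace every other vertex $v$ by a triangulation with $\deg(v)$ terminals on its outer triangle. Give $w$ of these triangulations five vertices and the rest six. Call the books and triangulations \emph{pieces}. For each remaining edge of $\Gamma$, identify a terminal of the piece at one end with a terminal of the piece at the other, following the drawing of $\Gamma$. This gives a planar graph $G$ with the stated counts.

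Cycles within a piece have length at most $6$. Any other cycle passes through each piece at most once, as a piece has at most three terminals. So it determines a cycle of $\Gamma$, and it is at least as long as that cycle because the terminals of a book are non-adjacent. This settles girth $8$.

Let the girth be $7$. A member of $\Theta_7$ is a union of two cycles of length at most $6$ with a common edge. Both would lie in the same piece, which would then contain a $7$-cycle.
\end{proof}

\begin{lemma} \label{lem:frame8}
For each $t\ge 2$ there is a frame of girth $8$ with $3t+2$ vertices, $4t$ edges, and two disjoint free edges.
\end{lemma}
\begin{proof}
For $t=2$ take an $8$-cycle. We maintain an $8$-face with at least three vertices of degree $2$, two of which are opposite. Join these two by a path of length $4$ inside the face. They were at distance $4$, so the girth remains $8$. On one of the two new $8$-faces, the third vertex is opposite to an internal vertex of the new path, and we continue in that face.

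The last path added contains a free edge. So does the half of the original cycle that was left behind at the first step.
\end{proof}

\begin{lemma} \label{lem:frame7}
For each $t\ge 1$ there is a frame of girth $7$ with $5t+2$ vertices, $7t$ edges, $4t-4$ vertices of degree $3$, and a matching $L$ of $\lfloor t/2\rfloor+3$ free edges.
\end{lemma}
\begin{proof}
For $t=1$ take a $7$-cycle and three disjoint edges. We pass from $t$ to $t+1$ by the following operation. Take a $7$-face with an edge $ab\in L$ whose opposite vertex $c$ has degree $2$. Inside the face add a vertex $o$, the edge $oc$, and paths $aa_1a_2o$ and $bb_1b_2o$. Remove from $L$ the edge $ab$ and any edge at $c$, and add $a_1a_2$ and $b_1b_2$. The three new faces have length $7$. The girth remains $7$, since $c$ was at distance $3$ from both $a$ and $b$.

We show that for odd $t$ the operation can be applied with $c$ not covered by $L$. This is true for $t=1$. Such a step increases $|L|$ by one. On the new face $abb_1b_2oa_2a_1a$, the edge $b_1b_2$ is opposite to $a_1$. Apply the operation to these, calling the new central vertex $o'$ and the new path from $b_2$ to it $b_2d_1d_2o'$. This leaves $|L|$ unchanged. Now $a_2$ has degree $2$, is not covered by $L$, and is opposite to $d_1d_2\in L$ on the face $b_2oa_2a_1o'd_2d_1b_2$, as required.
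\end{proof}

\section{The Main Proof} \label{sec:main}

A book on $n$ vertices has $\frac{5n}{2}-4$ edges. For odd $n$, take a book on $n-1$ vertices and add a vertex adjacent to the spine. These planar graphs have no cycle longer than $6$, so they give the lower bound $\lfloor\frac{5n}2\rfloor-4$ for all $n\ge 7$ in both theorems. Two $6$-vertex triangulations sharing a vertex give the lower bound $24$ for $n=11$.

In the other direction, let $G$ be an $H$-free plane graph on $n\ge 7$ vertices. By Lemma \ref{lem:basic} and Theorems \ref{thm:reduction} and \ref{main reduced}, one of the following holds:
\begin{enumerate}[(A)]
\item $\tau(G)\ge 0$, that is, $e(G)\le\lfloor\frac{5n}2\rfloor-4$;
\item $n=11$ and $e(G)=24$;
\item $\tau(G)<0$ and $\sigma(G)\ge 0$, and $G$ is reduced if $\sigma(G)\le 1$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H=C_7$. If $n\le 42$, then \eqref{eq:relation} rules out (C), and we are done. Let $n\ge 43$. In case (A), \eqref{eq:relation} gives $\sigma(G)\ge 2$. So $\sigma(G)\ge 0$ always, and by Theorem \ref{main reduced}$(i)$ we have $\sigma(G)\ge 2$ unless $n\equiv 7,12\pmod{14}$. Since $\sigma(G)\equiv 4n+1\pmod 7$, it follows that $\sigma(G)\ge 7$ if $n\equiv 5\pmod{14}$, and $\sigma(G)\ge 8$ if $n\equiv 0\pmod{14}$. This is the claimed upper bound.

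For all $t\ge 2$, $y\in\{0,1,2\}$, and $z\ge 0$ (with $z=0$ if $y=0$), Lemmas \ref{lem:substitution} and \ref{lem:frame8} give a $C_7$-free planar graph with
$$n=14t+12-5y+2z,\qquad \sigma=y+z.$$
Every $n\ge 43$ arises from one of the following choices. For odd $n$, take $y=1$ and $0\le z\le 6$. For $n\equiv 12\pmod{14}$, take $y=z=0$. For other even $n$, take $y=2$ and $z\in\{0,1,2,3,4,6\}$. Then $\sigma\le 6$, except that $\sigma=7$ for $n\equiv 5$ and $\sigma=8$ for $n\equiv 0\pmod{14}$. So the upper bound is attained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theta}]
Let $H=\theta_7$. Since $\ex_{\cP}(n,\Theta_7)\le\ex_{\cP}(n,\theta_7)$, it suffices to prove the upper bound for $\theta_7$ and the lower bound for $\Theta_7$. If $n\le 34$, then \eqref{eq:relation} and the congruence $\tau(G)\equiv n\pmod 2$ rule out (C), and we are done. If $n\ge 35$, then $\sigma(G)\ge 0$ in case (A) as well as in case (C). It remains to find, for each $n\ge 35$, a $\Theta_7$-free planar graph with $\sigma\le 40$.

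Lemmas \ref{lem:substitution} and \ref{lem:frame7} give $\Theta_7$-free planar graphs with
$$n=23t+12-5y+2z-w,\qquad \sigma=t+6-2y+9z+16w.$$
For $n=35$ take $t=1$ and $y=z=w=0$. Now let $t\in\{2k,2k+1\}$ with $k\ge 1$, and put $y=k+3-i$. The choices $(z,w)=(0,2),(0,1),(0,0),(1,1),(1,0)$ give $s:=2z-w=-2,-1,0,1,2$, in each case with $9z+16w\le 32$.

For $t=2k$ we get $n=41k-3+5i+s$ and $\sigma\le 2i+32$. Taking $0\le i\le 3$, or $i=4$ and $s\le 0$, covers $41k-5\le n\le 41k+17$. For $t=2k+1$ we get $n=41k+20+5i+s$ and $\sigma\le 2i+33$. Taking $0\le i\le 3$ covers $41k+18\le n\le 41k+37$. In all cases $\sigma\le 40$, and these intervals contain every $n\ge 36$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equality}]
Let $H=C_7$. If $\sigma(G)=0$ and $n>40$, then $\tau(G)<0$ by \eqref{eq:relation}. So (C) holds, and $G$ is standard by Theorem \ref{main reduced}$(ii)$. Conversely, a frame with $t$ faces, all of length $8$, has $4t$ edges and $3t+2$ vertices. A standard graph built on it has $14t+12$ vertices and $36t+24$ edges, so $\sigma=0$.
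\end{proof}

\section{Future Work} \label{sec:future}

Theorem \ref{equality} describes the extremal graphs for $C_7$ only when $n\equiv 12\pmod{14}$. We have not classified them for the other residues. This would require extending Theorems \ref{main reduced} and \ref{thm:reduction} from $\sigma\le 1$ to $\sigma\le 8$, a range that includes graphs that are not reduced.

The family $\Theta_7$ has a second member $\theta_7'$, in which a $4$-cycle and a $5$-cycle share an edge. It behaves differently from $\theta_7$. The proof of Lemma \ref{lem:substitution} shows that frames of girth $6$ give $\theta_7'$-free graphs. Using large pieces of the hexagonal lattice, we get $\ex_{\cP}(n,\theta_7')\ge(\frac83-o(1))n$, and $\frac83>\frac{107}{41}$. Is $\frac83$ the correct coefficient?

\end{document}
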